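\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Entropy maximization and transitive graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Szegedy's theorem that the normalized entropy invariants $h^*(H,X)$ of a pair of finite random variables are limits of normalized logarithmic densities in graphs that are both edge and vertex transitive. One inequality comes from subadditivity and concavity of entropy. The other comes from rounding an entropy maximizer twice, so that the two rounding errors cancel. The proof needs no reduction to rational distributions, no continuity of the maximization problem, no facts about polytopes and no counting of orbits. It also gives an explicit graph sequence and a rate of convergence.
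\end{abstract}

\section{Introduction}

Along a sparse graph sequence the homomorphism densities $t(H,G)$ tend to zero, but their logarithms still carry information. Szegedy \cite{Sz} built a limit theory on the ratios $h(H,G)=\log t(H,G)/\log t(P_1,G)$, where $H$ and $G$ are bipartite and $P_1$ is a single edge. The resulting notion of convergence is called {\bf log-convergence}.

The same paper attaches similar numbers to a pair $X=(X_1,X_2)$ of finite random variables. Place a random variable on each vertex of $H$ so that every edge carries a copy of $X$, and make the joint entropy as large as possible. The mutual information of this system, divided by that of $X$, is denoted by $h^*(H,X)$. The central result of \cite{Sz}, its Theorem 1, says that the second family of invariants is approximated by the first.

\medskip

{\it Given $X$, one can find edge and vertex transitive graphs $G_n$ such that $h(H,G_n)\to h^*(H,X)$ for all $H$ simultaneously.}

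\medskip

As a consequence, the best exponent $c$ in the inequality $t(H,G)\geq t(P_1,G)^c$ can be computed on transitive graphs. Sidorenko \cite{Sid} conjectured that this exponent is $|E(H)|$, and a counterexample was recently given in \cite{OAI}. Szegedy's reduction is used by Zhao \cite{Zh}. Coregliano and Razborov \cite{CR} reduce to the larger class of biregular hosts by a different argument.

The proof in \cite{Sz} has three stages. First, continuity of the maximization problem in the law of $X$ is invoked to make all probabilities rational. Next, the homomorphisms into a graph on words of length $n!$ are split into orbits of the symmetric group, and the largest orbit is shown to dominate because there are few orbits. Finally, a large orbit is obtained from the density of rational points in the polytope of admissible distributions.

We keep the graphs on words and replace these stages by two short lemmas. Lemma \ref{upper} bounds the number of homomorphisms from above by one chain of entropy inequalities. For the lower bound one has to round $n$ times the entropy maximizer to an integer vector whose marginals on all edges of $H$ are {\it exactly} the prescribed ones. This is the real difficulty, since changing one coordinate affects every edge at once. Our observation, lemma \ref{round}, is that the error made by rounding down takes only finitely many values as $n$ varies. Thus the error at time $n$ has already occurred at a bounded time $r$, and subtraction removes it. This works for every $n$ and for arbitrary real probabilities.

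The remaining ingredients are known. The graphs and the map $\Delta$ below come from \cite{Sz}. Graphs of this kind belong to the method of types \cite{CK}, and they are studied as type graphs in \cite{YAC}. Their symmetry is the basis of the theorem of Chan and Yeung \cite{CY} on entropy and groups. Li, Lin, Liu and Zhang \cite{LLLZ} use them with rounded probabilities, in a setting where the rounding in lemma \ref{round} is not needed. Lemma \ref{upper} adapts a standard argument for convex sets of types (see Csisz\'ar \cite{Cs}), and the subtraction in lemma \ref{round} is in the spirit of the pigeonhole proof of Dirichlet's approximation theorem. No result of these papers is assumed. We use only Stirling's formula and the basic properties of Shannon entropy $\HH$.

\section{Homomorphism densities and entropy maximization}

We recall the definitions of \cite{Sz}. Let $\mathcal{B}_0$ be the set of finite bipartite graphs $G$ with labeled classes $V_1(G),V_2(G)$ and a non-empty edge set $E(G)\subseteq V_1(G)\times V_2(G)$. Homomorphisms and automorphisms respect the labels. A graph is {\bf edge-vertex transitive} if its automorphism group is transitive on each of $V_1(G)$, $V_2(G)$ and $E(G)$. For $H,G\in\mathcal{B}_0$ let $t(H,G)$ be the proportion of homomorphisms among the label preserving maps $V(H)\to V(G)$. Put
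$$d(H,G):=-\log t(H,G)=\sum_{i=1}^2|V_i(H)|\log|V_i(G)|-\log|\Hom(H,G)|$$
and $h(H,G):=d(H,G)/d(P_1,G)$. If $G$ is complete then $h(H,G):=|E(H)|$ by convention. A sequence $\{G_n\}$ is {\bf log-convergent} if $d(H_1,G_n)/d(H_2,G_n)$ converges for all $H_1,H_2\in\mathcal{B}_0$. Since $h\geq1$, this holds whenever $d(P_1,G_n)>0$ for large $n$ and $h(H,G_n)$ has a finite limit for every $H$.

Let $X=(X_1,X_2)$ have law $\nu$ on a finite set $F=F_1\times F_2$. For $H\in\mathcal{B}_0$ we call the elements of $\Omega:=F_1^{V_1(H)}\times F_2^{V_2(H)}$ {\bf colorings}. Measures on finite sets are treated as vectors. For an edge $e=(u,v)$ of $H$ let $\pi_e:\mathbb{R}^\Omega\to\mathbb{R}^F$ be the linear map that takes the marginal on the coordinates $u,v$.

\begin{definition}
Let $Q(H,X)$ be the set of probability measures $\mu$ on $\Omega$ such that $\pi_e\mu=\nu$ for every edge $e$ and the marginal at each vertex of $V_i(H)$ is the law of $X_i$. Let $m(H,X)$ be the maximum of $\HH$ on $Q(H,X)$, and put
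$$d^*(H,X):=\sum_{i=1}^2|V_i(H)|\HH(X_i)-m(H,X),\qquad h^*(H,X):=\frac{d^*(H,X)}{d^*(P_1,X)}.$$
The denominator is the mutual information $I(X_1;X_2)$. If it vanishes then $h^*(H,X):=|E(H)|$ by convention.
\end{definition}

For $a\in\mathbb{R}^F$ define $\Delta a\in\mathbb{R}^\Omega$ by putting the weight $a(x,y)$ on the coloring that equals $x$ on all of $V_1(H)$ and $y$ on all of $V_2(H)$, and weight zero on the other colorings. Then
\begin{equation}\label{diag}
\pi_e\Delta a=a\qquad\text{for every } e\in E(H).
\end{equation}
The compact set $Q(H,X)$ contains $\Delta\nu$, so the maximum in the definition exists.

\begin{remark}\label{isolated}
The condition on vertex marginals is automatic except at isolated vertices. It is left implicit in \cite{Sz}, where $d^*$ is interpreted as a mutual information. An isolated vertex in $V_i(H)$ adds $\HH(X_i)$ to $m(H,X)$, so it changes neither $d^*(H,X)$ nor $d(H,G)$. {\it From now on we may therefore assume that $H$ has no isolated vertices.}
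\end{remark}

\section{Edge-vertex transitive graphs on words}

The {\bf type} of a word $w\in A^N$ over a finite alphabet $A$ is the integer vector that records how often each letter occurs. The words of type $b$ form a set $T(b)$, which is one orbit of the symmetric group $S_N$ acting on the positions. In what follows $n$ tends to infinity, and implied constants may depend on everything except $n$.

\begin{lemma}\label{stirling}
Let $\mu$ be a probability measure on $A$, and let $b_n=n\mu+O(1)$ be non-negative integer vectors. Then $\log|T(b_n)|=n\HH(\mu)+O(\log n)$.
\end{lemma}

\begin{proof}
We have $|T(b_n)|=(\sum_x b_n(x))!/\prod_x b_n(x)!$. For fixed $p\geq0$ and $k=np+O(1)$, Stirling's formula gives $\log k!=np\log(np)-np+O(\log n)$, where $0\log0=0$. Apply this with $p=1$ in the numerator and with $p=\mu(x)$ in the denominator.
\end{proof}

\begin{definition}\label{graph}
For $n\geq|F|$ let $a_n:=\lfloor n\nu\rfloor$, where the floor is taken in each coordinate, and let $N$ be the sum of the entries of $a_n$. Let $a_{n,1}$ and $a_{n,2}$ be the marginals of $a_n$ on $F_1$ and $F_2$. The graph $G_n$ is given by
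$$V_1(G_n):=T(a_{n,1}),\qquad V_2(G_n):=T(a_{n,2}),\qquad E(G_n):=T(a_n),$$
where a word over $F_1\times F_2$ is read as a pair of words.
\end{definition}

The group $S_N$ acts on $G_n$ by automorphisms, and each of the three sets is one orbit. So $G_n$ is edge-vertex transitive. Lemma \ref{stirling} gives
\begin{equation}\label{vertices}
\log|V_i(G_n)|=n\HH(X_i)+O(\log n)\qquad(i=1,2).
\end{equation}

Assign a word in $F_i^N$ to each vertex of $V_i(H)$, for $i=1,2$, and write these words as the rows of a table. The columns are colorings, so the table is a word $w\in\Omega^N$. If $w$ has type $b$, then the pair of rows belonging to an edge $e$ has type $\pi_eb$. As every row belongs to some edge, we obtain
\begin{equation}\label{hom}
\Hom(H,G_n)=\{w\in\Omega^N:\text{ the type $b$ of $w$ has }\pi_eb=a_n\text{ for all }e\in E(H)\}.
\end{equation}

\section{Counting homomorphisms}

We now show that $|\Hom(H,G_n)|$ is $e^{n\,m(H,X)}$ up to a polynomial factor.

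\begin{lemma}\label{upper}
$\log|\Hom(H,G_n)|\leq n\,m(H,X)$.
\end{lemma}

\begin{proof}
Let $w$ be a uniformly random element of the set (\ref{hom}), and let $\mu_j$ be the law of its $j$-th letter. The sum $\mu_1+\dots+\mu_N$ is the expected type of $w$, so its marginal on every edge is $a_n$. By (\ref{diag}) the measure
$$\mu:=\frac1n\bigl(\mu_1+\dots+\mu_N+\Delta(n\nu-a_n)\bigr)$$
lies in $Q(H,X)$. The last summand is non-negative and has total mass $n-N$. Hence $\mu$ is an average of $n$ probability measures, of which $N$ are the $\mu_j$. Since entropy is subadditive, concave and non-negative,
\[\log|\Hom(H,G_n)|=\HH(w)\leq\sum_{j=1}^N\HH(\mu_j)\leq n\HH(\mu)\leq n\,m(H,X).\qedhere\]
\end{proof}

\begin{lemma}\label{round}
For every $\theta\in Q(H,X)$ there are non-negative integer vectors $b_n=n\theta+O(1)$ such that $\pi_eb_n=\lfloor n\nu\rfloor$ for all $n\geq 0$ and all $e\in E(H)$.
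\end{lemma}

\begin{proof}
Collect the rounding errors of all edges in one vector
$$\epsilon_n:=\bigl(\pi_e\lfloor n\theta\rfloor-\lfloor n\nu\rfloor\bigr)_{e\in E(H)}.$$
Its entries are integers, and they are bounded because $\pi_e(n\theta)=n\nu$. So $\epsilon_n$ takes finitely many values. Let $r=r(n)\leq n$ be the first index with $\epsilon_r=\epsilon_n$. Then $r(n)$ also takes finitely many values. Put
$$b_n:=\lfloor n\theta\rfloor-\lfloor r\theta\rfloor+\Delta\lfloor r\nu\rfloor.$$
This vector is non-negative since $r\leq n$, and it is $n\theta+O(1)$ since $r$ is bounded. By (\ref{diag}), for every edge $e$,
\[\pi_eb_n-\lfloor n\nu\rfloor=\epsilon_n(e)-\epsilon_r(e)=0.\qedhere\]
\end{proof}

\begin{theorem}[Szegedy]\label{main}
Let $X=(X_1,X_2)$ be any finite joint distribution. There is a log-convergent sequence $\{G_n\}$ of edge-vertex transitive graphs such that, for every $H\in\mathcal{B}_0$,
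$$\lim_{n\to\infty}h(H,G_n)=h^*(H,X).$$
Moreover, the error is $O(\log n/n)$.
\end{theorem}

\begin{proof}
Let $G_n$ be as in definition \ref{graph}; it does not depend on $H$. Apply lemma \ref{round} to an entropy maximizer $\theta\in Q(H,X)$. The words of type $b_n$ have length $N$, because $\pi_e$ preserves total mass, and by (\ref{hom}) they are all homomorphisms. Lemmas \ref{stirling} and \ref{upper} give
$$n\,m(H,X)-O(\log n)\leq\log|T(b_n)|\leq\log|\Hom(H,G_n)|\leq n\,m(H,X).$$
Together with (\ref{vertices}) this yields
\begin{equation}\label{rate}
d(H,G_n)=n\,d^*(H,X)+O(\log n).
\end{equation}
If $d^*(P_1,X)>0$, divide (\ref{rate}) by its special case $H=P_1$ to get $h(H,G_n)=h^*(H,X)+O(\log n/n)$.

If $d^*(P_1,X)=0$, then $h^*(H,X)=|E(H)|$. In this case take for $G_n$ the edge-vertex transitive graph obtained from $K_{n,n}$ by deleting a perfect matching. A random map sends a given edge of $H$ into the matching with probability $1/n$, and two given edges with probability $1/n^2$. Thus $t(H,G_n)=1-|E(H)|/n+O(n^{-2})$, and $h(H,G_n)=|E(H)|+O(1/n)$.

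In both cases $d(P_1,G_n)>0$ for large $n$ and all the limits are finite, so the sequence is log-convergent.
\end{proof}

\section{Applications}

For completeness we derive the main application, Theorem 4 of \cite{Sz}. The argument follows that paper, except that the chain rule takes the place of its discussion of Gibbs measures on trees.

\begin{theorem}[Szegedy]\label{sup}
For $H\in\mathcal{B}_0$ the following three numbers are equal: the supremum of $h(H,G)$ over $G\in\mathcal{B}_0$, the same supremum over edge-vertex transitive $G$, and the supremum of $h^*(H,X)$ over finite joint distributions $X$.
\end{theorem}

\begin{proof}
The first number is at least the second, and by theorem \ref{main} the second is at least the third. It remains to show that $h(H,G)\leq h^*:=h^*(H,X)$ when $X$ is a uniformly random edge of $G$. If $G$ is complete, both sides equal $|E(H)|$. So assume $d(P_1,G)>0$, and write $I:=I(X_1;X_2)$.

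We first check that $d^*(H,X)=h^*I$ and $h^*\geq|V_i(H)|$ for $i=1,2$. If $I=0$, then the product measure shows $d^*(H,X)=0$, and $h^*=|E(H)|\geq|V_i(H)|$. If $I>0$, choose a neighbor $u'$ of each $u\in V_1(H)$. A random coloring $Y$ with law in $Q(H,X)$ satisfies
$$\HH(Y)\leq\sum_{v\in V_2(H)}\HH(Y_v)+\sum_{u\in V_1(H)}\HH(Y_u\mid Y_{u'})=\sum_{i=1}^2|V_i(H)|\HH(X_i)-|V_1(H)|\,I.$$
Hence $h^*\geq|V_1(H)|$, and by symmetry $h^*\geq|V_2(H)|$.

Put $\delta_i:=\log|V_i(G)|-\HH(X_i)\geq0$. Every measure in $Q(H,X)$ is supported on $\Hom(H,G)$, so $m(H,X)\leq\log|\Hom(H,G)|$. Using also $\HH(X)=\log|E(G)|$, we get
\[d(H,G)\leq d^*(H,X)+\sum_{i=1}^2|V_i(H)|\delta_i\leq h^*\cdot(I+\delta_1+\delta_2)=h^*\cdot d(P_1,G).\qedhere\]
\end{proof}

\section{The graph setting and concluding remarks}

The last section of \cite{Sz} states a version of theorem \ref{main} for ordinary graphs, in which $F_1=F_2$ and $\nu$ is symmetric. Our proof covers it, because rounding down preserves symmetry. The two classes of $G_n$ then coincide and adjacency is a symmetric relation. This defines an ordinary graph, possibly with loops, that is transitive on vertices and on directed edges and gives the same density to every bipartite $H$. Its tensor product with $K_2$ has no loops and is equally transitive, and passing to it changes $d(H,G_n)$ by a constant, so (\ref{rate}) still holds. In the independent case one takes $K_n$.

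The proof of (\ref{rate}) does not use that an edge has exactly two vertices. The identity (\ref{diag}) holds for every $k$-partite $k$-uniform hypergraph $H$. Hence the same construction and proof give (\ref{rate}) for such hypergraphs and for any finite joint distribution $X=(X_1,\dots,X_k)$.

\end{document}
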